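\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{condi1*}{Condition 1}
\newtheorem*{condi2*}{Condition 2}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\dK}{d_{\mathcal K}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cum}{cum}

\title[Sharp Berry--Esseen bounds for open dynamics and under FCB]{Sharp Berry--Esseen bounds for random Lasota--Yorke maps with holes and under functional correlation bounds}
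\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random Lasota--Yorke maps with holes; Functional correlation bound; Conditional central limit theorem; Berry--Esseen theorem; Strong mixing}
\subjclass[2020]{37A50, 37H15, 60F05, 60G10}

\begin{document}

\begin{abstract}
Lepp\"anen, Nakajima and Nakano obtained the rate $N^{-1/2}\log^2N$ in Kolmogorov distance for the conditional CLT for random Lasota--Yorke maps with holes. They deduced it from the same rate for bounded sequences satisfying an exponential functional correlation bound (FCB). We find the exact rate in both problems. For the maps it is $N^{-1/2}$. More generally, it is the reciprocal of the standard deviation, with no assumption on the growth of the variance and no Lasota--Yorke inequality. Under an exponential FCB alone, and likewise under exponential strong mixing, the worst-case rate is exactly $N^{-1/2}(\log N)^{1/4}$. For bounded stationary sequences with exponential strong mixing, we show that the logarithm in Tikhomirov's theorem can be removed altogether.
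\end{abstract}
\maketitle

\section{Introduction}

In an open dynamical system an orbit is discarded when it enters a hole, so the statistics seen at time $N$ are those of the orbits that have survived until then. A central limit theorem (CLT) conditioned on survival was proved by Collet and Mart\'inez \cite{CM99} for subshifts of finite type. The aim of this paper is to find the exact speed of convergence in such a theorem for random interval maps, and in the abstract CLT that has been used to study them.

Our starting point is the work of Lepp\"anen, Nakajima and Nakano \cite{LNN26}. They establish a functional correlation bound (FCB) with exponential rate for random Lasota--Yorke maps with holes. From it they derive conditional normal approximations \cite[Theorem B]{LNN26}, with the rate $N^{-1/2}$ in Wasserstein distance and $N^{-1/2}\log^2N$ in Kolmogorov distance. The second rate comes from an abstract result for bounded sequences with an exponential FCB \cite[Corollary 5.4]{LNN26}. One may ask whether the logarithm is needed, for the maps and in the abstract result. The two answers differ. We prove the following.
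\begin{enumerate}
\item For the maps, the Kolmogorov distance is $O(\sigma_{\om,N}^{-1})$, where $\sigma_{\om,N}$ is the standard deviation of the Birkhoff sum. This gives the optimal rate $N^{-1/2}$ for every observable which is not a coboundary. The result covers all initial densities of bounded variation and does not use Condition 3 of \cite{LNN26}.
\item Under an exponential FCB and linear growth of the variance, the Kolmogorov distance is $O(N^{-1/2}(\log N)^{1/4})$, and this order is attained. The same holds under exponential strong mixing.
\item For bounded stationary sequences with exponential strong mixing, the Kolmogorov distance is $O(N^{-1/2})$.
\end{enumerate}

The work closest to (1) is that of Atnip, Froyland, Gonz\'alez-Tokman, Nakano and Vaienti \cite{AFGNV26}. They prove a conditional Berry--Esseen theorem by perturbing the transfer operator cocycle, assuming a spectral gap in a strong norm together with a further limit law condition. Conditional Berry--Esseen bounds are therefore already known for systems that meet those assumptions. For closed sequential systems, Dolgopyat and Hafouta \cite{DH24} obtained the rate $\sigma_N^{-1}$ by a spectral method. In (1) we assume decay only in the supremum norm. The open transfer operators need not be uniformly bounded on $\BV$, and no condition is placed on the variance.

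Items (2) and (3) concern a classical question. Tikhomirov \cite{T80} proved the rate $N^{-1/2}\log^2N$ for stationary sequences with exponential strong mixing and finite third moments. Sunklodas \cite{S84} treated nonstationary sequences; see also \cite{WH26} for recent bounds under uniform mixing. The rate $N^{-1/2}$ is known for Harris recurrent Markov chains \cite{B82b}, for bounded stationary uniformly mixing sequences \cite{R96}, and for functions of independent innovations \cite{J16,J26}. Under an FCB, optimal rates are known in Wasserstein distances \cite{LNN26,HL26}. The validity of the Kolmogorov rate $N^{-1/2}$ under strong mixing is recorded as unsolved in \cite{LS09}, and we know of no later solution. Items (2) and (3) settle it for bounded variables and exponential rates.

The proof of (1) adapts to nonstationary sequences the Lindeberg argument with induction of Bolthausen \cite{B82a} and Rio \cite{R96}. The upper bounds in (2) and (3) start from Tikhomirov's telescoping expansions. For (2) we add a quadratic recursion for the characteristic function. For (3) we add van der Corput's averaging and a doubling argument of the kind used by Ibragimov \cite{I75}.

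Section~\ref{s:setup} gives the setting and Section~\ref{s:main} the main results. Section~\ref{s:A} proves Theorem~\ref{A}. Sections~\ref{s:B1} and~\ref{s:B2} prove the two halves of Theorem~\ref{B}, and Section~\ref{s:C} proves Theorem~\ref{C}.

\section{Setup and standing assumptions}\label{s:setup}

\subsection{Random open maps and their transfer operators}
Let $\sigma$ be an invertible, ergodic, measure-preserving map of a probability space $(\Omega,\mathscr F,m)$, and let $I=[0,1]$. We are given maps $T_\om:I\to I$ and holes $H_\om\subset I$ with $\Leb(H_\om)<1$, both jointly measurable in $(\om,x)$. Put
\[
T_\om^n=T_{\sigma^{n-1}\om}\circ\dots\circ T_\om,\qquad
X_{\om,n}=\{x:\ T_\om^jx\notin H_{\sigma^j\om}\text{ for }0\le j\le n\}.
\]
We write $\widehat J$ for the indicator of a set $J$, and $\|u\|_{\BV}=\var(u)+\|u\|_\infty$.

\begin{condi1*}
There is $b\in\mathbb N$ such that, for $m$-a.e.\ $\om$, the interval $I$ can be partitioned into at most $b$ intervals on each of which $T_\om$ is $C^1$, and $\inf|T_\om'|>0$.
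\end{condi1*}

The open transfer operator is
\[
\mathcal L_\om u(x)=\sum_{T_\om y=x,\ y\notin H_\om}\frac{u(y)}{|T_\om'(y)|}.
\]
Given numbers $\lambda_\om>0$, we set $\tL_\om=\lambda_\om^{-1}\mathcal L_\om$ and $\tL^n_\om=\tL_{\sigma^{n-1}\om}\circ\dots\circ\tL_\om$.

\begin{condi2*}
There are numbers $\lambda_\om>0$, probability measures $\nu_\om$ and functions $\phi_\om\in\BV(I)$, depending measurably on $\om$, and constants $C_\phi,D\ge1$ and $\kappa\in(0,1)$, with the following properties. For $m$-a.e.\ $\om$, all $u\in\BV(I)$ and all $n\ge0$,
\[
\tL_\om\phi_\om=\phi_{\sigma\om},\quad \nu_{\sigma\om}(\tL_\om u)=\nu_\om(u),\quad \nu_\om(\phi_\om)=1,\quad C_\phi^{-1}\le\phi_\om\le C_\phi,
\]
and $Q_{\om,n}u:=\tL_\om^nu-\nu_\om(u)\phi_{\sigma^n\om}$ satisfies $\|Q_{\om,n}u\|_\infty\le D\kappa^n\|u\|_{\BV}$.
\end{condi2*}

By a monotone class argument, $\nu_{\sigma\om}(\tL_\om u)=\nu_\om(u)$ then holds for all bounded Borel $u$. The measures $\eta_{\om,\infty}=\phi_\om\nu_\om$ are equivariant. They are the fibres of a probability measure $\eta_\infty$ which is invariant under $T(\om,x)=(\sigma\om,T_\om x)$.

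\begin{rem}
Conditions 1, 2 and 4 of \cite{LNN26} imply our two conditions. Their positive diameter condition bounds the number of branches, and their hyperbolicity condition bounds $|T'_\om|$ from below. The objects $\lambda,\nu,\phi$ are constructed in \cite{AFGV}; see \cite[Theorem 2.2]{LNN26}. The uniform bounds are their Condition 4. Their Condition 3, which yields a uniform Lasota--Yorke inequality, has no counterpart here.
\end{rem}

\subsection{Weakly dependent sequences}
For a function $F$ on $[-1,1]^k$, let $\|F\|_\Lip$ be the sum of $\|F\|_\infty$ and the largest Lipschitz constant of $F$ in a single coordinate. This norm is submultiplicative. Let $Y_1,\dots,Y_N$ be random variables with $|Y_j|\le1$. For $p,n\ge1$ with $p+n\le N$, write $Y^-=(Y_1,\dots,Y_p)$ and $Y^+=(Y_{p+n},\dots,Y_N)$. Let $\widetilde Y^+$ be a copy of $Y^+$ independent of $Y^-$. The sequence satisfies the \emph{FCB with rate $C_*r^n$}, where $0<r<1$, if
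\begin{equation}\label{FCB}\tag{FCB}
|E\Psi(Y^-,Y^+)-E\Psi(Y^-,\widetilde Y^+)|\le C_*r^n\|\Psi\|_\Lip
\end{equation}
for all $p$, $n$ and $\Psi$. Our upper bound needs this only for product functions:
\begin{equation}\label{Cov}\tag{Cov}
|\Cov(F(Y^-),G(Y^+))|\le C_*r^n\|F\|_\Lip\|G\|_\Lip .
\end{equation}

The strong mixing coefficient $\alpha(n)$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over all $p$ and all events $A\in\sigma(Y_j:j\le p)$ and $B\in\sigma(Y_j:j\ge p+n)$. If $4\alpha(n)\le C_*r^n$, then \eqref{Cov} holds for all bounded measurable $F,G$, with supremum norms on the right. In either form, \eqref{Cov} extends to complex functions with $4C_*$ in place of $C_*$.

\section{Main results}\label{s:main}

Throughout, $Z$ is a standard normal variable and $\dK(U,V)=\sup_x|P(U\le x)-P(V\le x)|$.

Call $\psi\in\BV(I)$ an \emph{initial density} at $\om$ if $\psi\ge0$ and $\nu_\om(\psi)=1$. Let $\zeta_{\om,N}$ be the probability measure proportional to $\psi\widehat X_{\om,N}\Leb$. It is well defined, because Condition 2 gives $\Leb(\psi\widehat X_{\om,N})>0$ for large $N$, and hence for all $N$. The case treated in \cite[Theorem B]{LNN26} is $\psi=\phi_\om$.

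Let $f:\Omega\times I\to\mathbb R$ be measurable with $\|f_\om\|\le L$ for $m$-a.e.\ $\om$. Here $\|\cdot\|$ is either the $\BV$ norm or the $\gamma$-H\"older norm for some $\gamma\in(0,1]$. Let $\sigma_{\om,N}^2$ be the variance of $\sum_{n<N}f_{\sigma^n\om}\circ T_\om^n$ under $\zeta_{\om,N}$. Let $W_{\om,N}$ be this sum, centered and divided by $\sigma_{\om,N}$, viewed as a random variable under $\zeta_{\om,N}$. We call $f$ a \emph{coboundary} if $\bar f_\om:=f_\om-\eta_{\om,\infty}(f_\om)$ satisfies $\bar f=u-u\circ T$ for some $u\in L^2(\eta_\infty)$.

\begin{thmx}\label{A}
Suppose that Conditions 1 and 2 hold. Then for $m$-a.e.\ $\om$ and every initial density $\psi$ the following hold.
\begin{enumerate}
\item For every $N$ with $\sigma_{\om,N}>0$,
\[
\dK(W_{\om,N},Z)\le C\sigma_{\om,N}^{-1}.
\]
The constant depends only on $b,C_\phi,D,\kappa,L,\gamma$ and an upper bound for $\|\psi-\phi_\om\|_{\BV}$. In particular, it is not random when $\psi=\phi_\om$.
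\item The ratio $\sigma_{\om,N}^2/N$ converges to a constant $\Sigma^2$ that depends on neither $\om$ nor $\psi$, and $\Sigma^2=0$ if and only if $f$ is a coboundary. Hence $\dK(W_{\om,N},Z)=O(N^{-1/2})$ if $f$ is not a coboundary.
\end{enumerate}
\end{thmx}

The rate is optimal already under the hypotheses of \cite{LNN26}; see Remark~\ref{r:sharp}. The next theorem shows that it cannot be deduced from the FCB alone. For a sequence $(Y_j)$, write $S_N=Y_1+\dots+Y_N$ and $\sigma_N^2=ES_N^2$.

\begin{thmx}\label{B}
Let $r\in(0,1)$.
\begin{enumerate}
\item Let $N\ge2$, and let $Y_1,\dots,Y_N$ be centered with $|Y_j|\le1$. Suppose that \eqref{Cov} holds and that $\sigma_N^2\ge c_*N$ with $c_*>0$. Then
\[
\dK(S_N/\sigma_N,Z)\le C N^{-1/2}(\log N)^{1/4},
\]
where $C$ depends only on $C_*,r,c_*$.
\item There is $c>0$ such that, for every large $N$, there are centered variables $Y_1,\dots,Y_N\in\{-1,1\}$ with $\sigma_N^2=N+O(N^{1/4})$ which satisfy \eqref{FCB} with $C_*=15$ and
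\[
\dK(S_N/\sigma_N,Z)\ge cN^{-1/2}(\log N)^{1/4}.
\]
For these variables \eqref{FCB} holds even with $\|\Psi\|_\infty$ in place of $\|\Psi\|_\Lip$. Thus they are absolutely regular, and so strongly mixing, with rate $O(r^n)$.
\end{enumerate}
\end{thmx}

Under strong mixing, the logarithm is caused by nonstationarity.

\begin{thmx}\label{C}
Let $(Y_j)_{j\in\mathbb Z}$ be strictly stationary, centered and bounded, with $\alpha(n)=O(r^n)$ for some $r<1$. If $\sum_{j\in\mathbb Z}EY_0Y_j>0$, then
\[
\dK(S_N/\sigma_N,Z)=O(N^{-1/2}).
\]
\end{thmx}

\begin{rem}
The examples in Theorem~\ref{B}(2) form a triangular array, which is the setting of the abstract theorem in \cite{LNN26}. Theorem~\ref{C} uses strong mixing, and we do not know whether \eqref{FCB} would suffice there. Unbounded variables and polynomial rates are not treated in this paper.
\end{rem}

\section{Proof of Theorem \ref{A}}\label{s:A}

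We first prove a Berry--Esseen bound that involves only the first three conditional cumulants of a random variable. We then estimate these cumulants along the orbit.

\subsection{A martingale estimate}
\begin{pro}\label{p:mart}
Let $\cF_0\subset\dots\subset\cF_N$ be $\sigma$-fields with $\cF_0$ trivial. Let $S$ be bounded, centered and $\cF_N$-measurable, with variance $\sigma^2>0$. Put
\[
M_j=E[S|\cF_j],\quad v_j=E[(S-M_j)^2|\cF_j],\quad w_j=E[(S-M_j)^3|\cF_j].
\]
Suppose that $M_j-M_{j-1}$, $\tilde v_j:=v_j-Ev_j$ and $\tilde w_j:=w_j-Ew_j$ are bounded by $A$ in absolute value for all $j$. Then $\dK(S/\sigma,Z)\le C/\sigma$, where $C$ depends only on $A$.
\end{pro}

\begin{proof}
We may assume $\sigma\ge1$.

\emph{Step 1: blocks.} The sequence $EM_j^2$ increases from $0$ to $\sigma^2$ in steps of at most $A^2$. So we can choose $0=j_0<\dots<j_n=N$ such that $d_k=M_{j_k}-M_{j_{k-1}}$ has variance $s_k\in[1,A^2+2]$. For $j_{k-1}\le j\le j_k$,
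\[
E[(M_{j_k}-M_j)^2|\cF_j]=v_j-E[v_{j_k}|\cF_j]\le s_k+2A .
\]
By the John--Nirenberg inequality \cite[Chapter III]{G73}, a martingale with bounded increments and bounded conditional remaining variances has bounded conditional moments of every order. Hence $E[d_k^6|\cF_{j_{k-1}}]\le C$.

From now on we write $k$ for $j_k$ in subscripts, and $E_k=E[\,\cdot\,|\cF_k]$. Expanding the square and the cube of $S-M_{k-1}=d_k+(S-M_k)$ gives
\begin{equation}\label{e:rec}
E_{k-1}[d_k^2+\tilde v_k]=s_k+\tilde v_{k-1},\qquad
E_{k-1}[d_k^3+3d_k\tilde v_k+\tilde w_k]=\tau_k+\tilde w_{k-1},
\end{equation}
where $\tau_k=E[d_k^3+3d_k\tilde v_k]=O(1)$.

\emph{Step 2: test functions.} Let $\sigma_k^2=s_1+\dots+s_k$. Let $\Delta=\max_{1\le k\le n}\sigma_k\dK(M_k/\sigma_k,Z)$, and let the maximum be attained at $k=l$. We must show that $\Delta\le C$. Fix $x\in\mathbb R$ and $R\ge1$; the constants below depend on neither. With $\Phi$ the normal distribution function, put, for $0\le k\le l$,
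\[
V_k=\sigma_l^2-\sigma_k^2+R^2,\quad u_k(y)=\Phi\Big(\frac{x-y}{\sqrt{V_k}}\Big),\quad \rho_k(y)=\Big(1+\frac{(x-y)^2}{V_k}\Big)^{-1}.
\]
Then $|u_k^{(p)}|\le CV_k^{-p/2}\rho_k$ for $1\le p\le5$. Also $\rho_k(y+z)\le2(1+z^2)\rho_k(y)$ and $V_k\le V_{k-1}\le CV_k$. We claim that
\begin{equation}\label{e:conc}
E\rho_k(M_k)\le C\,\frac{\Delta+\sqrt{V_k}}{\sigma_l},\qquad
|Eu_k'''(M_k)|\le \frac{C\Delta}{\sigma_lV_k^{3/2}}+\frac{C}{\sigma_l^{3}}.
\end{equation}
If $\sigma_k\le\sigma_l/2$, then $V_k\ge\frac34\sigma_l^2$ and the supremum bounds suffice. Otherwise replace $M_k$ by $\sigma_kZ$. This costs at most $\Delta/\sigma_k$ times the variation of the function, which is $2$ for $\rho_k$ and $O(V_k^{-3/2})$ for $u_k'''$. Finally $E\rho_k(\sigma_kZ)\le C\sqrt{V_k}/\sigma_k$ and $Eu_k'''(\sigma_kZ)=u_0'''(0)=O(\sigma_l^{-3})$.

\emph{Step 3: telescoping.} Let
\[
U_k=u_k(M_k)+\tfrac12\tilde v_ku_k''(M_k)+\tfrac16\tilde w_ku_k'''(M_k).
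\]
Expand the three terms around $M_{k-1}$, with remainders involving $u_k^{(4)}$. By \eqref{e:rec} and the bound on $E_{k-1}d_k^6$,
\[
E_{k-1}U_k=\big[u_k+\tfrac12(s_k+\tilde v_{k-1})u_k''+\tfrac16(\tau_k+\tilde w_{k-1})u_k'''+O(V_k^{-2}\rho_k)\big](M_{k-1}).
\]
By the heat equation, $u_{k-1}-u_k-\frac12s_ku_k''$, $u_{k-1}''-u_k''$ and $u_{k-1}'''-u_k'''$ are all $O(V_k^{-2}\rho_k)$. Together with \eqref{e:conc} this gives
\[
|EU_k-EU_{k-1}|\le C|Eu'''_{k-1}(M_{k-1})|+CV_{k-1}^{-2}E\rho_{k-1}(M_{k-1})\le \frac{C(\Delta+1)}{\sigma_lV_{k-1}^{3/2}}+\frac C{\sigma_l^{3}}.
\]
Since $V_k\ge R^2+l-k$ and $l\le\sigma_l^2$, summation yields $|EU_l-EU_0|\le C(\Delta/R+1)/\sigma_l$. By \eqref{e:conc}, the same bound holds for $|EU_l-Eu_l(M_l)|$. Moreover $U_0=u_0(0)$. As $x$ was arbitrary,
\[
\dK(M_l+RZ',\sigma_lZ+RZ')\le C(\Delta/R+1)/\sigma_l,
\]
where $Z'$ is an independent standard normal variable. The smoothing inequality \cite[Section 12]{BR76} states that
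\[
\dK(M_l,\sigma_lZ)\le C\dK(M_l+RZ',\sigma_lZ+RZ')+CR/\sigma_l .
\]
Thus $\Delta\le C(\Delta/R+R)$, and we conclude by fixing $R$ large.
\end{proof}

\subsection{Conditional cumulants along the orbit}
Fix $\om$ such that our hypotheses hold at $\sigma^j\om$ for every $j\in\mathbb Z$. A subscript $j$ now stands for $\sigma^j\om$. The constants $C$ and $\theta\in[\kappa,1)$ may increase from line to line, and depend only on the data listed in Theorem~\ref{A}(1).

Write $\mu=\zeta_{\om,N}$, $Y_i=f_i\circ T_0^i$ and $\psi_j=\tL_0^j\psi$. Let $\cG_j$ be the $\sigma$-field generated by $T_0^j$, so that $\cG_{j+1}\subset\cG_j$. Condition 2, applied to $\psi-\phi_0$, gives
\begin{equation}\label{e:psi}
\|\psi_j-\phi_j\|_\infty\le C\kappa^j,\qquad \nu_j(\psi_j)=1 .
\end{equation}
Since $T_i^p$ has at most $b^p$ intervals of monotonicity, $\|v\circ T_i^p\|_{\BV}\le3b^p\|v\|_{\BV}$.

\begin{lem}\label{l:one}
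For $0\le i\le j\le N$ and $v\in\BV(I)$,
\[
\|\mu(v\circ T_0^i\,|\,\cG_j)-\nu_i(v\psi_i)\|_{L^\infty(\mu)}\le C\theta^{j-i}\|v\|_{\BV}.
\]
\end{lem}

\begin{proof}
Let $n=j-i$. The bound is trivial for bounded $n$, so by \eqref{e:psi} we may assume $\psi_j\ge(2C_\phi)^{-1}$. We have $\widehat X_{0,N}=\widehat X_{0,j-1}\cdot\widehat X_{j,N-j}\circ T_0^j$, and the second factor is $\cG_j$-measurable. A change of variables therefore gives
\[
\mu(v\circ T_0^i\,|\,\cG_j)=\frac{\tL_i^n(v\psi_i)}{\psi_j}\circ T_0^j .
\]
In view of \eqref{e:psi}, it remains to show that $\|Q_{i,n}(v\psi_i)\|_\infty\le C\theta^n\|v\|_{\BV}$.

We have no uniform bound on the variation of $\psi_i$, so we move $v$ backwards in time. For $p\ge0$ and $w\in\BV(I)$,
\begin{equation}\label{e:back}
\|Q_{i,n}(v\,\tL_{i-p}^pw)\|_\infty=\|Q_{i-p,n+p}(w\cdot v\circ T_{i-p}^p)\|_\infty\le3Db^p\kappa^n\|v\|_{\BV}\|w\|_{\BV}.
\end{equation}
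By positivity we also have $\|Q_{i,n}u\|_\infty\le2C_\phi^2\|u\|_\infty$ for bounded $u$. Take $p=\lfloor\epsilon n\rfloor$, where $\epsilon>0$ satisfies $b^\epsilon\kappa<1$. Since $\phi_i=\tL_{i-p}^p1+O(\kappa^p)$, these two estimates bound $Q_{i,n}(v\phi_i)$ as required.

It remains to treat $\psi_i-\phi_i$. If $i\ge p$, this function is $O(\kappa^p)$. If $i<p$, apply \eqref{e:back} with $i$ in place of $p$ and with $w=\psi-\phi_0$.
\end{proof}

Let $k\le3$ and $0\le i_1\le\dots\le i_k\le j\le N$, and put $h=i_k-i_1$. Write $Y_{i_1}\cdots Y_{i_k}=v\circ T_0^{i_1}$, where $v=\prod_lf_{i_l}\circ T_{i_1}^{i_l-i_1}$. Then
\begin{equation}\label{e:window}
\|\mu(Y_{i_1}\cdots Y_{i_k}|\,\cG_j)-\nu_{i_1}(v\psi_{i_1})\|_{L^\infty(\mu)}\le Cb^{2h}\theta^{j-i_1}.
\end{equation}
In the $\BV$ case this follows from Lemma~\ref{l:one}, since $\|v\|_{\BV}\le Cb^{2h}$. In the H\"older case, first approximate each $f_i$ uniformly within $C\epsilon^\gamma$ by a piecewise linear function of $\BV$ norm at most $C/\epsilon$. The left side is then at most $Cb^{2h}\epsilon^{-3}\theta^{j-i_1}+C\epsilon^\gamma$. Take $\epsilon=\theta^{(j-i_1)/4}$ and increase $\theta$.

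Let $\cum_j$ denote the joint cumulant conditional on $\cG_j$. Let $\osc$ denote the difference between the $\mu$-essential supremum and infimum.

\begin{lem}\label{l:cum}
For $k\le3$ and $0\le i_1\le\dots\le i_k<j\le N$, we have $\osc\cum_j(Y_{i_1},\dots,Y_{i_k})\le C\theta^{j-i_1}$.
\end{lem}

\begin{proof}
Let $\theta$ be as in \eqref{e:window}, put $A=b^2/\theta$, and choose $\epsilon\in(0,1)$ with $A^\epsilon\theta<1$. A cumulant is a polynomial in the moments of subfamilies. So \eqref{e:window} bounds the oscillation by $CA^h\theta^{j-i_1}$, which suffices if $h\le\epsilon(j-i_1)$.

For the remaining case it is enough to show that the cumulant itself is exponentially small in $h$. If $i_2-i_1\ge\epsilon h$, then $\mu(Y_{i_1}|\cG_{i_2})$ is within $C\theta^{\epsilon h}$ of a constant. Otherwise $k=3$, and the conditional expectations of $Y_{i_1}$, $Y_{i_2}$ and $Y_{i_1}Y_{i_2}$ given $\cG_{i_3}$ are within $C(A^\epsilon\theta)^h$ of constants. In both cases the family splits into two nonempty groups whose joint moments given $\cG_j$ factorize, up to errors exponentially small in $h$. Exact factorization would make the cumulant vanish, so the claim follows.
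\end{proof}

\subsection{Completing the proof of Theorem \ref{A}}
(1) Apply Proposition~\ref{p:mart} to $S=\sum_{i<N}(Y_i-\mu(Y_i))$, with the filtration formed by the trivial $\sigma$-field and $\cG_N\subset\dots\subset\cG_0$. The variables $Y_i$ with $i\ge j$ are $\cG_j$-measurable. So Lemma~\ref{l:cum} with $k=1$ gives
\[
\mu(S|\cG_j)=\sum_{j\le i<N}(Y_i-\mu(Y_i))+O(1),
\]
and the martingale increments are bounded. The second and third central moments of $S$ given $\cG_j$ are the sums of $\cum_j(Y_{i_1},\dots,Y_{i_k})$ over $i_1,\dots,i_k<j$, for $k=2,3$. By Lemma~\ref{l:cum}, their oscillation is at most $C\sum_nn^2\theta^n$. This proves (1).

(2) Let $c_h(\om)$ be the covariance of $f_\om$ and $f_{\sigma^h\om}\circ T_\om^h$ under $\eta_{\om,\infty}$. By \eqref{e:window}, $|\Cov_\mu(Y_i,Y_{i+h})|\le C\theta^h$. Taking $\psi=\phi_\om$ and letting $N\to\infty$ in \eqref{e:window}, we also get $|c_h|\le C\theta^h$. Next use \eqref{e:window} with $j=N$, together with \eqref{e:psi}. With $A=b^2/\theta$, we obtain
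\[
|\Cov_\mu(Y_i,Y_{i+h})-c_h(\sigma^i\om)|\le C\min\{\theta^h,\ A^h\theta^{\min(i,N-i)}\}.
\]
The sum of the right side over $0\le i<N$ and $h\ge0$ is bounded uniformly in $N$. Birkhoff's theorem and dominated convergence now give
\[
\sigma_{\om,N}^2/N\to\Sigma^2:=\sum_{h\in\mathbb Z}\int c_{|h|}\,dm .
\]
This is the asymptotic variance of the stationary sequence $\bar f\circ T^n$ under $\eta_\infty$. Since $\sum_h h|\int c_h\,dm|<\infty$, it vanishes exactly when the partial sums of that sequence are bounded in $L^2$. This happens exactly when $f$ is a coboundary \cite{L61}. \qed

\begin{rem}\label{r:sharp}
Consider the example in \cite[Section 2.3]{LNN26}, which satisfies all the conditions of that paper with $\phi_\om=1$. There $T_\om x=4x\bmod1$ and $H_\om=[\om_0/4,(\om_0+1)/4)$, where the $\om_j$ are independent and uniform in $\{0,1,2,3\}$. Let $f_\om$ increase linearly from $0$ to $1$ across $H_\om$ and be constant on either side, and take $\psi=1$.

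Under $\zeta_{\om,N}$ the base-$4$ digits of $x$ are independent. So $Y_0,\dots,Y_{N-1}$ are independent with values in $\{0,1\}$, and $\sigma_{\om,N}^2\sim N/9$. By Chebyshev's inequality their sum has an atom of mass at least $3/(16\sigma_{\om,N}+4)$. Hence $\dK(W_{\om,N},Z)\ge cN^{-1/2}$ for large $N$.
\end{rem}

\section{Proof of Theorem \ref{B}(1)}\label{s:B1}

No dynamics is involved from now on, and we reuse letters freely. In this section constants depend only on $C_*,r,c_*$, and $N$ may be assumed large. For an interval $J$ of indices, let $S_J=\sum_{j\in J}Y_j$. Put
\[
S=S_N,\qquad \varphi(t)=Ee^{itS},\qquad \ell=\lceil20\log N/\log(1/r)\rceil,
\]
so that $r^\ell\le N^{-20}$. To \emph{decouple} means to apply \eqref{Cov} across a gap. We will use that $\|e^{itS_J}\|_\Lip\le2$ for $|t|\le1$.

Decoupling a product of at most four variables at its largest gap, as in \cite{DL99}, gives
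\begin{equation}\label{e:mom}
ES_J^2\le C|J|,\quad |ES_J^3|\le C|J|,\quad ES_J^4\le C|J|^2,\quad |ES_JS_{J'}|\le C,
\end{equation}
where $J$ and $J'$ are disjoint intervals.

\subsection{Small frequencies}
\begin{lem}\label{l:small}
For every $T\ge N^{-2/5}$,
\[
\dK(S/\sigma_N,Z)\le \frac C{\sqrt N}+\frac C{T\sqrt N}+C\int_{N^{-2/5}}^T|\varphi(t)|\frac{dt}t .
\]
\end{lem}

\begin{proof}
Let $0\le t\le N^{-2/5}$ and $\tau=t\ell$, and fix $j$. Let $A_1$ be the sum of the $Y_i$ with $|i-j|\le\ell$. For $p=2,3$, let $A_p$ be the sum of those with $(p-1)\ell<|i-j|\le p\ell$. Put $R_p=S-A_1-\dots-A_p$ and $\xi_p=e^{itA_p}-1=O(\tau)$. Then
\[
e^{itS}=e^{itR_1}+\xi_1e^{itR_2}+\xi_1\xi_2e^{itR_3}+O(\tau^3).
\]
We write $\approx$ for equality up to $O(N^{-10})$. Decoupling on both sides of $j$ gives
\[
E[Y_je^{itS}]\approx E[Y_j\xi_1]\,Ee^{itR_2}+E[Y_j\xi_1\xi_2]\,Ee^{itR_3}+O(\tau^3).
\]
Here $Ee^{itR_3}=\varphi(t)+O(\tau)$, and
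\[
\varphi(t)-Ee^{itR_2}=itE[(A_1+A_2)e^{itR_3}]+O(\tau^2)\approx O(\tau^2).
\]
Further,
\[
E[Y_j\xi_1(1+\xi_2)]=itE[Y_jA_1]-\tfrac{t^2}2E[Y_j(A_1^2+2A_1A_2)]+O(\tau^3).
\]
Since $S^2=A_1^2+2A_1A_2+2A_1R_2+R_1^2$, decoupling shows that the two expectations on the right are $\approx E[Y_jS]$ and $\approx E[Y_jS^2]$. Summing over $j$, we get
\[
\varphi'(t)=\big(-\sigma_N^2t-\tfrac i2t^2ES^3\big)\varphi(t)+O(Nt^3\ell^3+N^{-9}).
\]
Integrating this equation and using $|ES^3|\le CN$ gives
\[
|\varphi(t)-e^{-\sigma_N^2t^2/2}|\le CNt^3e^{-\sigma_N^2t^2/2}+CNt^4\ell^3+CtN^{-9}.
\]
The integral of the right side against $dt/t$ over $[0,N^{-2/5}]$ is $O(N^{-1/2})$. The lemma now follows from Esseen's inequality \cite[XVI.3]{F71},
\[
\dK(S/\sigma_N,Z)\le C\int_0^T|\varphi(t)-e^{-\sigma_N^2t^2/2}|\frac{dt}t+\frac C{\sigma_NT}.\qedhere
\]
\end{proof}

\subsection{Two-sided estimates on short intervals}
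\begin{lem}\label{l:block}
There are constants $\delta,\varepsilon,t_0,c_1>0$ with the following property. Let $0<t\le t_0$, $g=\lfloor\delta/t^2\rfloor$ and $1\le k\le\varepsilon g$. Let $J$ be the union of $k$ consecutive intervals $J_1,\dots,J_k$ of length $g$. Then:
\begin{enumerate}
\item $|Ee^{itS_J}|\ge4^{-k}$.
\item Call $J$ \emph{good} if $\sum_jES_{J_j}^2\ge c_*kg/4$. If $J$ is good, $F$ is a function of the variables before $J$, and $G$ is a function of those after $J$, then
\[
|E[Fe^{itS_J}G]|\le Ce^{-c_1k}\|F\|_\Lip\|G\|_\Lip .
\]
\end{enumerate}
If \eqref{Cov} holds with supremum norms, then so does (2).
\end{lem}

\begin{proof}
We choose $\delta$ small, then $\varepsilon$ and $t_0$. The constants $C$ in this proof do not depend on these choices. Normalize $F$ and $G$ to have norm $1$. Put
\[
a_j=Ee^{itS_{J_j}},\qquad z_j=e^{itS_{J_j}}/a_j,\qquad \xi_j=z_j-1 .
\]
By \eqref{e:mom},
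\begin{equation}\label{e:aj}
a_j=1-\tfrac12t^2ES_{J_j}^2+O(\delta^{3/2})=1+O(\delta),\qquad \|\xi_j-itS_{J_j}\|_2\le C\delta .
\end{equation}
Thus $E\xi_j=0$, the functions $z_j$ and $\xi_j$ have Lipschitz norm at most $4$, and $\|\xi_j\|_2\le\rho:=C\sqrt\delta$. We may assume $\rho\le1/10$. If $t_0^2\le\delta^{3/2}$, the last bound in \eqref{e:mom} also gives $|E\xi_j\xi_{j+1}|\le C\delta^{3/2}$.

Each decoupling below is across one of the $J_j$ and costs at most $C16^kr^g$. Choose $\varepsilon$ so small that $Ck16^kr^g\le\rho^{2k}$ whenever $1\le k\le\varepsilon g$. Separate even and odd indices by the Cauchy--Schwarz inequality and decouple the factors $|\xi_i|^2$. This gives
\begin{equation}\label{e:prod}
E|\xi_j\cdots\xi_{j+n-1}|\le2\rho^n .
\end{equation}
We use the identity
\begin{equation}\label{e:tel}
z_j\cdots z_k=\sum_{n=0}^{k-j}(\xi_j\cdots\xi_{j+n-1})(z_{j+n+1}\cdots z_k)+\xi_j\cdots\xi_k,
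\end{equation}
in which the $n$th summand does not involve $J_{j+n}$. Let $q_j=E[z_j\cdots z_kG]$ for $1\le j\le k+1$. Multiply \eqref{e:tel} by $G$ and decouple. The term $n=1$ drops out because $E\xi_j=0$, and we obtain
\begin{equation}\label{e:q}
|q_j-q_{j+1}|\le\sum_{n=2}^{k-j}|E[\xi_j\cdots\xi_{j+n-1}]|\,|q_{j+n+1}|+3\rho^{k-j+1}.
\end{equation}

For (1), take $G=1$. We show by downward induction that $|q_j|\ge|q_{j+1}|/2$. The induction hypothesis gives $|q_{j+n+1}|\le2^n|q_{j+1}|$ and $1=q_{k+1}\le2^{k-j}|q_{j+1}|$. So the right side of \eqref{e:q} is at most
\[
\Big(2\sum_{n\ge2}(2\rho)^n+3\rho\Big)|q_{j+1}|\le\tfrac12|q_{j+1}|.
\]
Hence $|Ee^{itS_J}|=|q_1|\prod_j|a_j|\ge4^{-k}$.

For (2), the coefficients in the sum in \eqref{e:q} add up to at most $C\delta^{3/2}$. Therefore $\bar q_j=\max(1,|q_j|,\dots,|q_{k+1}|)$ satisfies
\[
\bar q_j\le(1+C\delta^{3/2}+3\rho^{k-j+1})\bar q_{j+1},
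\]
and so $\bar q_1\le Ce^{Ck\delta^{3/2}}$. Now multiply \eqref{e:tel}, with $j=1$, by $FG$. Decoupling and \eqref{e:prod} give $|E[Fz_1\cdots z_kG]|\le C\bar q_1$. If $J$ is good, then \eqref{e:aj} and $t^2g\ge\delta/2$ give
\[
\prod_j|a_j|\le\exp(-c_*k\delta/16+Ck\delta^{3/2}).
\]
For small $\delta$ this proves (2) with $c_1=c_*\delta/32$. The proof with supremum norms is identical.
\end{proof}

For $N^{-2/5}\le t\le t_0$, take $g=\lfloor\delta/t^2\rfloor$ and $k=\lfloor\min(\varepsilon g,\log^2N)\rfloor$. Cut $\{1,\dots,N\}$ into consecutive \emph{segments} of length $kg$ and a shorter remainder. Note that $kg\le N^{4/5}\log^2N$.

By \eqref{e:mom}, the variances of the blocks of length $g$ inside the segments add up to $\sigma_N^2+O(N/g+kg)$. After decreasing $t_0$, this is at least $c_*N/2$. Each of these variances is at most $Cg$. So there are at least $c_2N/(kg)$ good segments, for some $c_2>0$. Lemma~\ref{l:block}(2), applied to one of them, gives
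\begin{equation}\label{e:mid}
|\varphi(t)|\le N^{-10}\quad\text{if }t\ge N^{-2/5}\text{ and }\varepsilon g\ge\log^2N .
\end{equation}
This covers in particular the range $N^{-2/5}\le t\le\log^{-2}N$.

\subsection{A quadratic recursion}
For larger $t$, Lemma~\ref{l:block}(2) gives only $|\varphi(t)|\le Ce^{-c/t^2}$. We improve this by using the \emph{lower} bound in Lemma~\ref{l:block}(1).

\begin{lem}\label{l:quad}
There is $c_3>0$ such that $|\varphi(t)|\le N^{-3/4}$ for $N^{-2/5}\le t\le c_3(\log N)^{-1/4}$.
\end{lem}

\begin{proof}
By \eqref{e:mid} we may assume $\varepsilon g<\log^2N$. Then $k=\lfloor\varepsilon g\rfloor$ and $kg\le C\log^4N$. Let $k'=\lceil\ell/g\rceil$ and $\eta=4^{-k'}$. Since $g\ge\delta\sqrt{\log N}/(2c_3^2)$, we have $k'=O(\sqrt{\log N})$, and so $\eta=N^{-o(1)}$. Moreover, $k'/k$ is as small as we wish when $c_3$ is small and $N$ is large. By Lemma~\ref{l:block}(1), every interval $K$ of length $k'g\ge\ell$ satisfies $|Ee^{itS_K}|\ge\eta$.

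Let $a(w)$ be the maximum of $|Ee^{itS_J}|$ over all intervals $J$ containing at least $w$ good segments, with $a(w)=0$ if there is no such interval. By Lemma~\ref{l:block}(2), we can fix $c_3$ so that
\begin{equation}\label{e:start}
3\eta^{-2}a(w)\le C16^{k'}e^{-c_1k}\le\tfrac14\qquad(w\ge1).
\end{equation}
We claim that
\begin{equation}\label{e:quad}
a(4w)\le3\eta^{-2}a(w)^2+C\eta^{-2}/w\qquad(1\le w\le N).
\end{equation}

Let $J$ contain $4w$ good segments, and split it into four consecutive intervals with at least $w$ good segments each. In the second of these choose $w$ disjoint intervals $K$ of length $k'g$, and set
\[
U=\frac1w\sum_K\frac{e^{-itS_K}}{Ee^{-itS_K}} .
\]
Define $U'$ in the same way from the third. Two of the intervals $K$ that are not neighbours in the list are at distance at least $\ell$. Hence $E|1-U|^2\le C\eta^{-2}/w$, and likewise for $U'$. By the Cauchy--Schwarz inequality,
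\[
|Ee^{itS_J}|\le|E[e^{itS_J}(U+U'-UU')]|+E|(1-U)(1-U')|,
\]
and the last term is at most $C\eta^{-2}/w$.

Multiplying $e^{itS_J}$ by $e^{-itS_K}$ deletes the variables in $K$ and so opens a gap of length at least $\ell$. Thus each term coming from $U$, $U'$ or $UU'$ decouples, up to $O(N^{-20})$, into two or three characteristic functions of intervals. The first and the last of these intervals contain at least $w$ good segments. This proves \eqref{e:quad}.

Put $w_0=\lceil N^{4/5}\rceil$ and $x_p=3\eta^{-2}a(4^pw_0)$. By \eqref{e:start} and \eqref{e:quad}, $x_0\le1/4$ and $x_{p+1}\le x_p^2+y$, where $y=C\eta^{-4}/w_0=N^{-4/5+o(1)}$. By induction,
\[
x_p\le\max(2^{-2^p-1},2y).
\]
For $p=\lceil\log_2\log_2N\rceil$ we have $4^pw_0\le c_2N/(kg)$. Therefore $|\varphi(t)|\le x_p\le N^{-3/4}$.
\end{proof}

Theorem~\ref{B}(1) follows from Lemma~\ref{l:quad} and Lemma~\ref{l:small} with $T=c_3(\log N)^{-1/4}$. \qed

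\section{Proof of Theorem \ref{B}(2)}\label{s:B2}

We first build independent blocks whose sums have a characteristic function that vanishes exactly at a small frequency $t$. We then modulate the law of $S=S_N$ at that frequency. The modulation is almost invisible once a whole block is hidden.

Fix an integer $\Lambda\ge1$ with $e^{-\Lambda/4}\le r$. For large $N$ put
\[
g=\lfloor\sqrt{\log N}/(4\Lambda)\rfloor,\quad k=\Lambda g,\quad m=kg,\quad t=2/\sqrt g,\quad \Gamma=N^{1/8}.
\]
Note that $e^{\Lambda m}\le N^{1/16}$. For a signed measure on $\{-1,1\}^N$ and given $p,n$, its \emph{cut marginal} is its image under $(Y^-,Y^+)$. Distances between measures are in total variation norm. If a probability measure is within $\epsilon$ of a product of probability measures, then it is within $3\epsilon$ of the product of its own marginals. So for \eqref{FCB} it suffices to show that every cut marginal is within $5r^n$ of such a product.

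\subsection{Blocks with a vanishing characteristic function}
Let $P_0$ be the uniform measure on $\{-1,1\}^m$. Divide the coordinates into $k$ consecutive cells of length $g$, with sums $B_1,\dots,B_k$. Put
\[
z_j=e^{itB_j},\qquad a=E_0z_j=\cos^gt\in(0,e^{-2}],\qquad \chi_j=\frac{z_j-a}{1+a}.
\]
Then $|\chi_j|\le1$, $E_0\chi_j=0$ and $E_0[\bar\chi_jz_j]=1-a$. The number $d=E_0[\chi_jz_j]=(\cos^g2t-a^2)/(1+a)$ satisfies $|d|\le a^2$. Let $\pi$ be the probability measure with $P_0$-density
\[
1-\epsilon\operatorname{Re}(\chi_1\cdots\chi_k),\qquad \epsilon=\frac{2a^k}{(1-a)^k+d^k}\in(0,e^{-k}].
\]
It is invariant under the change of all signs. Write $\hat\pi$ for the characteristic function of $B_1+\dots+B_k$ under $\pi$. Then
\[
\hat\pi(\pm t)=a^k-\tfrac\epsilon2\big((1-a)^k+d^k\big)=0 .
\]
Moreover, any set of coordinates that avoids one whole cell is uniformly distributed under $\pi$. In particular, the coordinates are uncorrelated.

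Let $P_1$ be the law of $\lfloor N/m\rfloor$ independent blocks with law $\pi$, followed by independent uniform signs up to length $N$. Under $P_1$ the $Y_j$ are centered and $E_1S^2=N$.

Only a block containing both $p$ and $p+n$ can link $Y^-$ to $Y^+$. Replacing its law by $P_0$ makes the cut marginal a product. This changes the cut marginal by at most $\epsilon\le e^{-\Lambda g}$. It does not change it at all if $n\ge2g$, since the gap then contains a cell. Hence every cut marginal of $P_1$ is within $e^{-\Lambda n/2}\le r^n$ of a product.

\subsection{Modulating the sum}
Let
\[
h(y)=\cos(ty)\Big(\frac{\sin(y/2\Gamma)}{y/2\Gamma}\Big)^2 .
\]
Then $|h(y)|\le\min(1,4\Gamma^2/y^2)$. Also $h(y)=\int e^{isy}\varrho(ds)$, where $\varrho$ is a probability measure supported within $1/\Gamma$ of $\{t,-t\}$. On this support, $|\hat\pi(s)|\le m/\Gamma\le e^{-\Lambda m}$.

Integrating $h(S)$ over $q$ whole blocks therefore gives a function bounded by $e^{-\Lambda mq}$. In particular, $\bar h=E_1h(S)$ satisfies $|\bar h|\le e^{-\Lambda N/2}$. If $n\ge4m$, the gap contains $q\ge n/m-2\ge n/(2m)$ whole blocks. So the cut marginal of $h(S)P_1$ has norm at most $e^{-\Lambda n/2}$.

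If $n<4m$, we use instead that $h(S)P_1$ is small. The classical Berry--Esseen theorem for the independent blocks gives $P_1(|S|\le\Gamma^2)\le C(\Gamma^2+m)/\sqrt N$. Hence
\[
E_1|h(S)|\le CN^{-1/4}\le e^{-\Lambda m}\le e^{-\Lambda n/4}.
\]

Now define the probability measure
\[
P_2=\frac{1+h(S)}{1+\bar h}\,P_1 .
\]
By the preceding estimates, the cut marginals of $P_2-P_1=(1+\bar h)^{-1}(h(S)-\bar h)P_1$ have norm at most $4r^n$. Thus both $P_1$ and $P_2$ satisfy \eqref{FCB} with $C_*=15$ and the supremum norm. Since $h$ is even, the $Y_j$ are centered under $P_2$. Since $|y^2h(y)|\le4\Gamma^2$, we have $E_2S^2=N+O(N^{1/4})$.

\subsection{Completing the proof}
Let $K=[-1/t,1/t]$. For large $N$ we have $h\ge1/2$ on $K$, so
\[
P_2(S\in K)\ge\tfrac75P_1(S\in K).
\]
The centered normal laws with variances $E_1S^2$ and $E_2S^2$ both give $K$ the mass $(1+o(1))\gamma_N$, where $\gamma_N=2/(t\sqrt{2\pi N})$. Since $11/9<7/5$, at least one of $P_1(S\in K)$ and $P_2(S\in K)$ differs from the corresponding normal mass by more than $\gamma_N/10$. Under that measure,
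\[
\dK(S/\sigma_N,Z)\ge\gamma_N/20\ge cN^{-1/2}(\log N)^{1/4}. \tag*{\qed}
\]

\section{Proof of Theorem \ref{C}}\label{s:C}

We may assume $|Y_j|\le1$. Let $\Sigma^2=\sum_jEY_0Y_j$. Since $\sigma_n^2=n\Sigma^2+O(1)$, Section~\ref{s:B1} applies for large $N$ with $c_*=\Sigma^2/2$, and \eqref{Cov} holds with supremum norms. After decreasing $t_0$, every interval $J$ in Lemma~\ref{l:block} is good.

Write $S_{a,b}=\sum_{a\le j<b}Y_j$ and $\varphi_n(t)=Ee^{itS_{0,n}}$. Put $t_1=\log^{-2}N$ and $m=\lceil\log^5N\rceil$. By Lemma~\ref{l:small} and \eqref{e:mid}, it suffices to find a constant $t_2>0$ such that
\begin{equation}\label{e:goal}
\int_{t_1}^{t_2}|\varphi_N(t)|\frac{dt}t=O(N^{-1/2}).
\end{equation}

\subsection{Decay on average}
\begin{lem}\label{l:avg}
There is a constant $t_2\in(0,t_0]$ such that, for large $N$ and $t_1\le t\le t_2$,
\[
\sum_{0\le j\le N/8}|\varphi_j(t)|^2\le Cm^2N^{1/5}.
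\]
\end{lem}

\begin{proof}
Let $\epsilon=1200^{-3}$. Fix $k$ so that $Ce^{-c_1k}\le\epsilon$ in Lemma~\ref{l:block}(2). Then fix $t_2\le t_0$ so that $k\le\varepsilon g$ for all $t\le t_2$. For $t\ge t_1$ we have $kg\le m$. Hence
\[
|E[Fe^{itS_{n,n+m}}G]|\le\epsilon\|F\|_\infty\|G\|_\infty
\]
whenever $F$ depends on $(Y_j)_{j<n}$ and $G$ on $(Y_j)_{j\ge n+m}$. Truncating $F/\|F\|_4$ and $G/\|G\|_4$ at height $\epsilon^{-1/3}$ gives
\begin{equation}\label{e:L4}
|E[Fe^{itS_{n,n+m}}G]|\le3\epsilon^{1/3}\|F\|_4\|G\|_4 .
\end{equation}

For $|z|=1$ let $A_n=\sum_{j=0}^{n-1}z^je^{itS_{0,j}}$, and put
\[
p_n=\|A_n\|_2,\qquad q_n=\|A_n\|_4,\qquad x_n=\max(p_n,q_n/7).
\]
Let $A_n'$ be $A_n$ shifted in time by $n+m$. Then $A_{2n}$ differs by at most $2m$ from
\[
H=A_n+z^{n+m}e^{itS_{0,n+m}}A_n' .
\]
By \eqref{e:L4} with $F=\bar A_ne^{itS_{0,n}}$ and $G=A_n'$,
\[
E|H|^2\le2p_n^2+6\epsilon^{1/3}q_n^2\le\tfrac94x_n^2 .
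\]
For $n\le N$, expanding $(|A_n|+|A_n'|)^4$ and decoupling gives
\[
E|H|^4\le2q_n^4+14q_n^3p_n+1\le4\cdot7^4x_n^4+1 .
\]
Therefore $x_{2n}\le\frac32x_n+3m$. Since $x_1=1$ and $\log_2\frac32<\frac35$, we get $p_n\le7mn^{3/5}$ for every power of two $n\le N$, uniformly in $z$.

Take such an $n$ in $(N/2,N]$, and set $\varphi_{-j}=\bar\varphi_j$. By stationarity,
\[
\frac{p_n^2}{n}=\sum_{|j|<n}\Big(1-\frac{|j|}n\Big)\varphi_j(t)z^j .
\]
As a function on the unit circle, this is nonnegative, has mean $1$, and is bounded by $49m^2N^{1/5}$. So the mean of its square is at most $49m^2N^{1/5}$. Parseval's identity completes the proof.
\end{proof}

\subsection{Averaging over translates}
Let $n=\lfloor N/8\rfloor$ and
\[
V_t=\frac1n\sum_{j=0}^{n-1}e^{itS_{j,N+j}} .
\]
By stationarity, $EV_t=\varphi_N(t)$. For $0\le j\le j'<n$ we have $S_{j,N+j}-S_{j',N+j'}=S_{j,j'}-S_{N+j,N+j'}$, and the two sums on the right are at distance at least $N/2$. Decoupling and Lemma~\ref{l:avg} give, for $t_1\le t\le t_2$,
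\begin{equation}\label{e:diag}
E|V_t|^2\le\frac2n\sum_{j=0}^{n-1}|\varphi_j(t)|^2+O(N^{-10})\le Cm^2N^{-4/5}.
\end{equation}

Next, $V_t\bar V_s$ is an average of terms $Fe^{i(t-s)S_{n,N}}G$ with $|F|=|G|=1$. Here $F$ depends on $(Y_j)_{j<n}$ and $G$ on $(Y_j)_{j\ge N}$. Apply Lemma~\ref{l:block}(2) at the frequency $|t-s|$, with $k=\lfloor\log^2N\rfloor$ and an interval $J\subset[n,N)$. This gives
\begin{equation}\label{e:off}
|E[V_t\bar V_s]|\le N^{-10}\qquad\text{if }N^{-2/5}\le|t-s|\le t_1 .
\end{equation}

Let $K\subset[t_1,t_2]$ be an interval of length at most $t_1$. Choose a measurable $\vartheta$ with $|\vartheta|=1$ and $\vartheta\varphi_N=|\varphi_N|$. We use \eqref{e:diag} for $|t-s|<N^{-2/5}$ and \eqref{e:off} otherwise:
\[
\Big(\int_K|\varphi_N(t)|\,dt\Big)^2\le E\Big|\int_K\vartheta(t)V_t\,dt\Big|^2\le\int_K\int_K|E[V_t\bar V_s]|\,ds\,dt\le Cm^2N^{-6/5}.
\]
The interval $[t_1,t_2]$ is covered by $O(\log^2N)$ such intervals, and $1/t\le\log^2N$ on it. So the integral in \eqref{e:goal} is $O(N^{-3/5}\log^9N)$. This proves Theorem~\ref{C}. \qed

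\end{document}
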